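# A short proof of the Bai–Taqqu boundary theorem for the generalized Rosenblatt process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Taqqu found the weak limits in $C[0,1]$ of the generalized Rosenblatt process as its two exponents approach the sides and corners of their triangle. We derive all four of their limit theorems from one elementary inequality. After an explicit rank-one term is subtracted, the kernel of the process has operator norm at most $2\sqrt\delta$, where $\delta$ is the smallest barycentric coordinate of the pair of exponents. The remainder is therefore asymptotically Gaussian, and every limit can be read off from covariances. The proof needs no cumulant formulas, power counting, discretization, Malliavin calculus or fourth moment theorem.

## 1. Introduction

Let $I_1$ and $I_2$ be the single and double Wiener–Itô integrals with respect to a Brownian motion on $\mathbb R$. Let
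$$-1<\gamma_1,\gamma_2<-\tfrac12,\qquad \gamma_1+\gamma_2>-\tfrac32 .$$
The generalized Rosenblatt process of Maejima and Tudor [7] is
$$Z(t)=I_2(f_t),\qquad f_t(x,y)=A\int_0^t(s-x)_+^{\gamma_1}(s-y)_+^{\gamma_2}\,ds,\qquad 0\le t\le1,$$
where $A>0$ is chosen so that $\mathbb E Z(1)^2=1$. Exchanging the exponents does not change $Z$, so we always assume $\gamma_1\ge\gamma_2$.

Below, $\Rightarrow$ denotes weak convergence in $C[0,1]$. The variable $N$ is standard normal, $B$ and $B'$ are standard Brownian motions, and $B_H$ is a standard fractional Brownian motion of index $H$. The variables $X_1,X_2$ are chi-squared with one degree of freedom, standardized to mean $0$ and variance $1$. All of these are independent.

**Theorem 1** (Bai and Taqqu [3, Theorems 2.1–2.4]).

(i) *If $\gamma_1+\gamma_2\to-3/2$ with $\gamma_1,\gamma_2>-1+\epsilon$ for a fixed $\epsilon>0$, then $Z\Rightarrow B$.*

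(ii) *If $(\gamma_1,\gamma_2)\to(-1/2,\gamma)$ with $-1<\gamma<-1/2$, then $Z\Rightarrow N B_{\gamma+3/2}$.*

(iii) *If $(\gamma_1,\gamma_2)\to(-1/2,-1)$ and $\dfrac{\gamma_1+\gamma_2+3/2}{\gamma_2+1}\to\rho\in[0,1]$, then*
$$Z\Rightarrow\sqrt\rho\,NB+\sqrt{1-\rho}\,B'.$$

(iv) *If $(\gamma_1,\gamma_2)\to(-1/2,-1/2)$ and $\dfrac{\gamma_1+1/2}{\gamma_2+1/2}\to\rho\in[0,1]$, then*
$$Z(t)\Rightarrow t\,\frac{(r_0+1)X_1+(r_0-1)X_2}{\sqrt{2(1+r_0^2)}},\qquad r_0=\frac{2\sqrt\rho}{1+\rho}.$$

Dividing the numerator and denominator in (iv) by $2\sqrt\rho$ gives the formula printed in [3]. Our form covers $\rho=0$ directly.

### Earlier proofs

Bai and Taqqu use the method of moments. They express the cumulant of order $m$ as a sum of $2^m$ cyclic singular integrals and analyse the sum separately in each case. Case (i) uses the Fox–Taqqu power counting theorem. Case (iii) needs sharp asymptotics of cyclic integrals that blow up, and case (iv) needs a combinatorial count. They also give a second proof of (ii) by discretization.

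Bell and Nualart [4] treat the sides (i) and (ii) in every Wiener chaos and obtain stable convergence. For (ii) they use a Malliavin calculus limit theorem for Skorohod integrals. For (i) they use the fourth moment theorem and the power counting bound from [3]. They do not treat the corners.

The papers [1, 2, 5] use cumulants to obtain rates for the single variable $Z(1)$ in cases (ii) or (iv). I know of no earlier proof of all of Theorem 1 other than the original.

### What is new

The new ingredient is Proposition 3. It is a single non-asymptotic estimate, valid on the whole triangle and proved by Cauchy–Schwarz. It replaces all the estimates of cyclic integrals, and it treats sides and corners alike. It also gives a short proof that there is no convergence in probability, even along subsequences (Section 5). The supplementary rates in [3, Section 5] are not part of Theorem 1 and are not reproved here.

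Several of the ideas used have precedents.

- The picture of one factor freezing into a Gaussian variable is the heuristic for (ii) in [3, Remark 2.1]. The beta integral in Section 3 and the tightness argument are also as in [3].
- It is classical that small eigenvalues of a Gaussian quadratic form produce an independent Gaussian term; see, for example, [9]. We prove the version we need.
- The operator with kernel $|s-s'|^{-p}$ and related factorizations were used for the ordinary Rosenblatt process in [6, 10].

### Standard facts used

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2$ inner products and norms, and put $f^*(x,y)=f(y,x)$. The map $I_1$ is a linear isometry onto a centred Gaussian family. The map $I_2$ is linear and satisfies $I_2(f)=I_2(f^*)$. Moreover [8, Chapter 2],
$$
\begin{gathered}
\mathbb E\,I_1(h)I_2(f)=0,\qquad \mathbb E\,I_2(f)I_2(g)=\langle f,g+g^*\rangle,\\
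I_2(u\otimes v)=I_1(u)I_1(v)-\langle u,v\rangle .
\end{gathered}\tag{1}
$$

We also use the spectral theorem for symmetric Hilbert–Schmidt operators and Kolmogorov's criterion. The latter says that processes with $X(0)=0$ and $\mathbb E|X(t)-X(s)|^4\le C|t-s|^2$, for a common $C$, have continuous versions whose laws are tight in $C[0,1]$.

## 2. Kernels of small operator norm give Gaussian variables

For $f\in L^2(\mathbb R^2)$ let
$$\|f\|_{\rm op}=\sup\{|\langle f,u\otimes v\rangle|:\|u\|=\|v\|=1\}.$$

**Lemma 2.** *Let $F=I_1(h)+I_2(f)$ and $\sigma^2=\mathbb EF^2$. Then*
$$\big|\mathbb Ee^{iF}-e^{-\sigma^2/2}\big|\le\sigma^2\|f\|_{\rm op}.$$
*Also, $\mathbb E\,I_2(f)^4\le15\,(\mathbb E\,I_2(f)^2)^2$.*

*Proof.* Choose an orthonormal basis $(\phi_j)$ with $\frac12(f+f^*)=\sum_j\theta_j\,\phi_j\otimes\phi_j$. Then $|\theta_j|\le\|f\|_{\rm op}$, and the variables $\xi_j=I_1(\phi_j)$ are independent standard normals. With $h_j=\langle h,\phi_j\rangle$, we have in $L^2$
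$$F=\sum_j\big(h_j\xi_j+\theta_j(\xi_j^2-1)\big),\qquad \sigma^2=\sum_j(h_j^2+2\theta_j^2).$$
A one-dimensional Gaussian integral gives
$$\mathbb Ee^{i(h_j\xi_j+\theta_j(\xi_j^2-1))}
=\frac{e^{-i\theta_j}}{\sqrt{1-2i\theta_j}}\exp\Big(-\frac{h_j^2/2}{1-2i\theta_j}\Big)
=\exp\Big(-\frac{h_j^2/2}{1-2i\theta_j}-\int_0^{\theta_j}\frac{2x\,dx}{1-2ix}\Big).$$
Since $|(1-2ix)^{-1}-1|\le2|x|$, the last exponent differs from $-\frac12(h_j^2+2\theta_j^2)$ by at most $|\theta_j|(h_j^2+2\theta_j^2)$. Sum over $j$ and use $|e^z-e^{z'}|\le|z-z'|$ for $\operatorname{Re}z,\operatorname{Re}z'\le0$. This proves the first claim.

For the second, $\mathbb E(\xi_j^2-1)^2=2$ and $\mathbb E(\xi_j^2-1)^4=60$. Expanding finite sums and applying Fatou's lemma gives
$$\mathbb E\,I_2(f)^4\le60\sum_j\theta_j^4+12\sum_{j\ne k}\theta_j^2\theta_k^2\le15\Big(2\sum_j\theta_j^2\Big)^2.\qquad\square$$

## 3. The decomposition

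### Normalization

Use the barycentric coordinates
$$a=-2\gamma_1-1,\qquad b=-2\gamma_2-1,\qquad c=1-a-b.$$
They are positive, and $a\le b$. Put $m=(a+b)/2$ and $\delta=\min(a,c)$. Then $a\le m<1/2$, and $\delta\to0$ in all four cases of Theorem 1.

For $0\le p\le1$ let
$$K_p(t,t')=\tfrac12\big(t^{2-p}+t'^{\,2-p}-|t-t'|^{2-p}\big),$$
the covariance of $B_{1-p/2}$. In particular, $K_0=tt'$ and $K_1=\min(t,t')$. For $p<1$, direct integration gives
$$n_p^2\int_0^t\!\!\int_0^{t'}|s-s'|^{-p}\,ds'\,ds=K_p(t,t'),\qquad n_p:=\sqrt{\tfrac12(1-p)(2-p)} .\tag{2}$$

Let $\beta$ be Euler's beta function. For $p,p'\in(0,1)$ and $s>s'$, the substitution $x=s'-(s-s')z$ gives
$$\int_{\mathbb R}(s-x)_+^{-\frac{1+p}2}(s'-x)_+^{-\frac{1+p'}2}dx=\beta\big(\tfrac{1-p'}2,\tfrac{p+p'}2\big)\,(s-s')^{-\frac{p+p'}2}.$$
Define $g_s^p(x)=\beta(\frac{1-p}2,p)^{-1/2}(s-x)_+^{-(1+p)/2}$. We use $\beta(x,y)=\Gamma(x)\Gamma(y)/\Gamma(x+y)$ and $\Gamma(\frac{1-p}2)\Gamma(\frac{1+p}2)=\pi/\cos\frac{\pi p}2$ to obtain, for $s\ne s'$,
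$$\int_{\mathbb R} g_s^p\,g_{s'}^p=|s-s'|^{-p},\qquad \int_{\mathbb R} g_s^a\,g_{s'}^b=r\,q^{\operatorname{sgn}(s-s')}|s-s'|^{-m},\tag{3}$$
where
$$r=\frac{\Gamma(m)}{\sqrt{\Gamma(a)\Gamma(b)}},\qquad q=\sqrt{\frac{\cos(\pi a/2)}{\cos(\pi b/2)}}\ \ge1 .$$

By Tonelli's theorem and (1)–(3),
$$f_t=\nu\int_0^tg_s^a\otimes g_s^b\,ds,\qquad \nu=\frac{n_{a+b}}{\sqrt{1+r^2}},\qquad \mathbb EZ(t)Z(t')=K_{a+b}(t,t').\tag{4}$$
Indeed, for this kernel $\langle f_t,f_{t'}\rangle=K_{a+b}(t,t')/(1+r^2)$. The product $\langle f_t,f_{t'}^*\rangle$ is $r^2$ times as large, because $q$ and $q^{-1}$ cancel.

### Removing a rank-one term

Put
$$k_t^p=n_p\int_0^tg_s^p\,ds,\qquad W=I_1(k_1^a),\qquad Y(t)=I_1(k_t^b),\qquad \mu(t)=\mathbb E\,WY(t).$$
By (2) and (3), $W$ is standard normal and $Y$ is a fractional Brownian motion with covariance $K_b$. Set
$$\lambda=\frac{\nu}{n_an_b},\qquad e_t=f_t-\lambda\,k_1^a\otimes k_t^b,\qquad R(t)=I_2(e_t).$$
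The subtracted term is what $f_t$ becomes when $g_s^a$ is replaced by its average over $s\in[0,1]$. By (1),
$$Z(t)=\lambda\big(WY(t)-\mu(t)\big)+R(t).\tag{5}$$

**Proposition 3.** *For all admissible exponents and all $t\in[0,1]$,*
$$\|e_t\|_{\rm op}^2\le\frac{4ac}{a+c}\le4\delta .$$

*Proof.* By density it suffices to test $e_t$ on bounded, compactly supported unit vectors $u,v$. The functions $U(s)=\int g_s^a u$ and $V(s)=\int g_s^b v$ are then bounded on $[0,1]$, and all integrals below converge absolutely. Let $U_0=U-\int_0^1U$. With norms taken in $L^2[0,1]$,
$$|\langle e_t,u\otimes v\rangle|=\nu\,\Big|\int_0^tU_0V\Big|\le\nu\,\|U_0\|\,\|V\| .$$

We use Schur's test in its simplest form. If $\kappa\ge0$ on $[-1,1]$, then $2\varphi(s)\varphi(s')\le\varphi(s)^2+\varphi(s')^2$ gives
$$\iint_{[0,1]^2}\varphi(s)\varphi(s')\,\kappa(s-s')\,ds\,ds'\le\|\varphi\|^2\int_{-1}^1\kappa .$$
By Cauchy–Schwarz, (3) and this test,
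$$\|V\|^4=\Big\langle v,\int_0^1V(s)g_s^b\,ds\Big\rangle^2\le\iint V(s)V(s')\,|s-s'|^{-b}\,ds\,ds'\le\frac{2}{1-b}\,\|V\|^2 .$$
The same argument applies to $U_0$. Since $U_0$ has mean zero, we may subtract $1$ from the kernel, which stays nonnegative:
$$\|U_0\|^4=\Big\langle u,\int_0^1U_0(s)g_s^a\,ds\Big\rangle^2\le\iint U_0(s)U_0(s')\big(|s-s'|^{-a}-1\big)\,ds\,ds'\le\frac{2a}{1-a}\,\|U_0\|^2 .$$
Finally, $\nu^2\le n_{a+b}^2=c(1-m)\le c(1-a)$ and $1-b=a+c$. Hence
$$\nu^2\|U_0\|^2\|V\|^2\le c(1-a)\cdot\frac{2a}{1-a}\cdot\frac2{a+c}=\frac{4ac}{a+c}.\qquad\square$$

## 4. Proof of Theorem 1

**Tightness.** By (4) and Lemma 2,
$$\mathbb E|Z(t)-Z(s)|^4\le15|t-s|^{2+2c}\le15|t-s|^2.$$
By Kolmogorov's criterion, it remains to identify the finite-dimensional limits.

**Reduction to covariances.** Any fixed finite linear combination of $W$, the $Y(t_j)$ and the $R(t_j)$ has the form $I_1(h)+I_2(f)$. By Proposition 3, $\|f\|_{\rm op}\to0$. Lemma 2 and Lévy's continuity theorem therefore give the following statement.

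> $(*)$ If the covariances of $(W,Y,R)$ converge, then its finite-dimensional laws converge to those of a centred Gaussian family with the limiting covariances. The same holds for $R$ alone.

By (1), $R$ is uncorrelated with $(W,Y)$. In the Gaussian limit it is therefore independent of $(W,Y)$.

The covariance of $R$ is found by subtraction. Let $P(t)=\lambda I_2(k_1^a\otimes k_t^b)$ be the first term of (5). Since $\|k_1^a\|=1$ and $\|k_t^b\|\le1$, formula (1) gives
$$\mathbb EP(t)P(t')=\lambda^2\big(K_b(t,t')+\mu(t)\mu(t')\big),\qquad |\mathbb ER(t)P(t')|\le2\lambda\|e_t\|_{\rm op}.$$
Thus
$$\mathbb ER(t)R(t')=K_{a+b}(t,t')-\lambda^2\big(K_b(t,t')+\mu(t)\mu(t')\big)+O(\lambda\sqrt\delta).\tag{6}$$

**The constants.** From the definitions and $\Gamma(1+x)=x\Gamma(x)$,
$$\lambda^2=\frac1{1+r^2}\cdot\frac c{1-b}\cdot\bigg[\frac{2-a-b}{(2-b)\,n_a^2}\bigg],\qquad
r=\frac{2\sqrt{ab}}{a+b}\cdot\bigg[\frac{\Gamma(1+m)}{\sqrt{\Gamma(1+a)\Gamma(1+b)}}\bigg].\tag{7}$$
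The first bracket is at most $n_{1/2}^{-2}=8/3$, and it tends to $1$ as $a\to0$. The second is bounded, and it tends to $1$ as $a,b\to0$. Since $c\le1-b$, the constant $\lambda$ is bounded, so the error in (6) tends to zero.

By (3),
$$\mu(t)=r\,n_an_b\int_0^1\!\!\int_0^tq^{\operatorname{sgn}(s-s')}|s-s'|^{-m}\,ds'\,ds .\tag{8}$$
Concavity of the cosine gives $\cos(\pi b/2)\ge1-b\ge n_b^2$, so $n_bq\le1$. Also $n_a\le1$. Hence
$$0\le\mu(t)\le r\,n_m^{-2}\le\tfrac83\,r.\tag{9}$$

We now insert each set of hypotheses into (6)–(9), and apply $(*)$ and the continuous mapping theorem to (5).

**Case (i).** Here $c\to0$ and $1-b>2\epsilon$, so $\lambda\to0$ and $P(t)\to0$ in $L^2$. The covariance of $R$ tends to $K_1$. The limit is $B$.

**Case (ii).** Here $a\to0$ and $b\to b_0=-2\gamma-1\in(0,1)$. So $r\to0$, $\mu\to0$ and $\lambda\to1$. The covariance of $Y$ tends to $K_{b_0}$, and that of $R$ tends to $K_{b_0}-K_{b_0}=0$. Since $1-b_0/2=\gamma+3/2$, the limit is $NB_{\gamma+3/2}$.

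**Case (iii).** Here $a\to0$, $b\to1$ and $c/(1-b)\to\rho$. So $r\to0$, $\mu\to0$ and $\lambda^2\to\rho$. The covariance of $Y$ tends to $K_1$, and that of $R$ tends to $(1-\rho)K_1$. The limit is $\sqrt\rho\,NB+\sqrt{1-\rho}\,B'$.

**Case (iv).** Here $a,b\to0$ and $a/b\to\rho$. So $r\to r_0$ and $\lambda^2\to1/(1+r_0^2)$. In (8) we have $n_a,n_b,q\to1$ and $m\to0$, so $\mu(t)\to r_0t$ by dominated convergence. The covariance of $Y$ tends to $tt'$, and that of $R$ tends to
$$tt'-\frac{tt'+r_0^2\,tt'}{1+r_0^2}=0.$$
The limit is therefore $t\,(N_+N_--r_0)/\sqrt{1+r_0^2}$, where $N_+,N_-$ are jointly Gaussian standard normals with correlation $r_0$. Write
$$N_\pm=\sqrt{\tfrac{1+r_0}2}\,\xi_1\pm\sqrt{\tfrac{1-r_0}2}\,\xi_2,\qquad X_j=\frac{\xi_j^2-1}{\sqrt2},$$
with $\xi_1,\xi_2$ independent standard normals. Then
$$N_+N_--r_0=\frac{(r_0+1)X_1+(r_0-1)X_2}{\sqrt2},$$
which gives the stated limit. Theorem 1 is proved. $\square$

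## 5. No convergence in probability

The same estimate yields [3, Theorem 4.1] for every sequence of exponents approaching the boundary.

**Corollary 4.** *Fix $t\in(0,1]$. There is no sequence of exponents with $\delta\to0$ along which $Z(t)$ converges in probability.*

*Proof.* Let $u,v$ be bounded and compactly supported. We have $\beta(\frac{1-a}2,a)\ge\beta(1,a)=1/a$ and $\frac{1+a}2<\frac34$. Hence
$$|\langle k_1^a,u\rangle|\le\sqrt a\,\big(4\|u\|_\infty+\|u\|_{L^1}\big).$$
By (7), $\lambda^2a\le\frac83\,ac/(a+c)\le\frac83\delta$. Together with Proposition 3, this gives
$$\langle f_t,u\otimes v\rangle=\lambda\langle k_1^a,u\rangle\langle k_t^b,v\rangle+\langle e_t,u\otimes v\rangle\to0 .$$
Since $\|f_t\|\le1$, it follows that $f_t\to0$ weakly in $L^2(\mathbb R^2)$. So $Z(t)\to0$ weakly in $L^2(\Omega)$.

If $Z(t)$ converged in probability, its bounded fourth moments would force convergence in $L^2(\Omega)$, necessarily to $0$. This contradicts $\mathbb EZ(t)^2=t^{1+c}\ge t^2$. $\square$
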